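\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ev}{\mathcal{E}}

\title{Unanimity in Majority Dynamics on Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study majority dynamics on sparse graphs, started from a uniformly random colouring. Existing proofs that this process reaches unanimity concern the random graph $G(n,p)$ and rely on the randomness of its edges. We show that, unless the updates are perfectly synchronised, the graph need not be random: a large spectral gap is enough.

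For asynchronous updates, we prove that unanimity is reached with high probability on every $d$-regular graph whose nontrivial eigenvalues are at most $K\sqrt d$ in absolute value, provided that $(K\log n)^{100}\le d\le n^{1/20}$. For bounded $K$ and $n^{\epsilon}\le d=o(n)$, we prove the same for daily updates in which each vertex misses each day with an arbitrarily small fixed probability.

For perfectly synchronous updates, the method gives unanimity on random regular graphs with $n^{\epsilon}\le d=o(n)$. The corresponding result for $G(n,p)$ was proved by Goel and Sah (2026).
\end{abstract}

\maketitle

\section{Introduction}

Can a large population reach agreement when its members consult only their acquaintances, and neither opinion starts with an appreciable lead? Questions of this kind arise in economics, distributed computing and statistical physics; see the survey of Mossel and Tamuz \cite{MT}. The simplest rule the members can follow is to side with the local majority.

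\begin{definition}(Majority Dynamics).
Let $G$ be a finite simple graph whose vertices are coloured $+1$ or $-1$. To \emph{update} a vertex is to give it the colour held by most of its neighbours, leaving it unchanged if they are evenly split. We consider three schedules.
\begin{itemize}
\item \emph{Synchronous}: on each day, all vertices update together.
\item \emph{$q$-lazy}: on each day, each vertex is \emph{awake} independently with probability $q$, and the awake vertices update together. The case $q=1$ is the synchronous schedule.
\item \emph{Asynchronous}: each vertex updates at the rings of its own rate $1$ Poisson clock. This is a zero-temperature Glauber dynamics for the Ising model.
\end{itemize}
The process reaches \emph{unanimity} if at some time all vertices have the same colour.
\end{definition}

Throughout, the initial colouring is uniformly random, and independent of the graph and the schedule. The leading colour is therefore ahead by only about $\sqrt n$ of the $n$ vertices.

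Benjamini, Chan, O'Donnell, Tamuz and Tan \cite{BCOTT} conjectured that synchronous majority dynamics on $G(n,p)$ reaches near-unanimity with high probability whenever $pn\to\infty$. Fountoulakis, Kang and Makai \cite{FKM} confirmed this for $p\gg n^{-1/2}$, and Chakraborti, Kim, Lee and Tran \cite{CKLT} for $p\gg n^{-3/5}\log n$. Building on work of Tran and Vu \cite{TV}, Jaffe \cite{Jaffe} reached $p\gg n^{-2/3}$; Kim and Tran \cite{KT} obtained nearly the same range. Recently Goel and Sah \cite{GS} covered all $pn\ge n^{\epsilon}$, using enumeration formulae for graphs with given degrees. For the asynchronous schedule, Gheissari, Newman and Stein \cite{GNS} proved unanimity for constant $p$, while H\"aggstr\"om \cite{Hag} showed that it fails when $pn$ is constant. All of these positive results use the randomness of the graph to control the process while the lead is small.

Much less is known for other graphs. On a $d$-regular graph with nontrivial eigenvalues $O(\sqrt d)$, a lead of order $n/\sqrt d$ is known to be decisive \cite{MNT,Zeh}. This is far more than $\sqrt n$ unless the graph is dense. For random regular graphs, G\"artner and Zehmakan \cite{GZ} treated a linear lead, and unanimity is known to fail when $d=4$ \cite{BCOTT}. We know of no earlier proof of unanimity from an unbiased start on sparse deterministic expanders, or on sparse random regular graphs.

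In this paper we prove such results. Our main theorem applies to every good expander, down to polylogarithmic degree, and makes no assumption about short cycles.

\section{Main Result}

\begin{definition}
Let $K\ge1$. A graph on $n$ vertices with adjacency matrix $A$ is an \emph{$(n,d,K)$-expander} if all its degrees lie in $[d/2,2d]$ and $A-\frac dnJ$ has operator norm at most $K\sqrt d$, where $J$ is the all-ones matrix.
\end{definition}

For a $d$-regular graph, this says that every eigenvalue except the largest is at most $K\sqrt d$ in absolute value. We write \emph{whp} for ``with probability $1-o(1)$ as $n\to\infty$''.

\begin{theorem}\label{thm:async}
Let $G$ be an $(n,d,K)$-expander with $(K\log n)^{100}\le d\le n^{1/20}$. Then whp asynchronous majority dynamics on $G$ reaches unanimity by time $5\log n$.
\end{theorem}

Here $K$ may grow with $n$. When the degree is polynomial, an arbitrarily small departure from the synchronous schedule suffices.

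\begin{theorem}\label{thm:lazy}
Fix $\epsilon>0$, $K\ge1$ and $0<q<1$. Let $G$ be an $(n,d,K)$-expander with $n^{\epsilon}\le d=o(n)$. Then whp $q$-lazy majority dynamics on $G$ reaches unanimity within $O(\log n)$ days.
\end{theorem}

For $q=1$, some randomness in the graph can take the place of the randomness in the schedule.

\begin{theorem}\label{thm:sync}
Fix $\epsilon>0$ and $K\ge1$, and let $n^{\epsilon}\le d=o(n)$. Let $G$ be a random graph on a fixed set of $n$ vertices, such that any two graphs with the same degree sequence are equally likely. Suppose that $G$ is whp an $(n,d,K)$-expander. Then whp synchronous majority dynamics on $G$ reaches unanimity within $O(1/\epsilon)$ days.
\end{theorem}

These theorems do not settle the conjecture of \cite{BCOTT}, since we prove nothing about the synchronous schedule at subpolynomial degree. Unlike \cite{Jaffe,GS}, they also do not identify the winning colour.

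\section{Relations with random graph models}

\begin{corollary}
Fix $\epsilon>0$ and let $n^{\epsilon}\le d=o(n)$, with $nd$ even. Then whp synchronous majority dynamics on a uniformly random $d$-regular graph reaches unanimity within $O(1/\epsilon)$ days.
\end{corollary}
\begin{proof}
Tikhomirov and Youssef \cite{TY} proved that for $n^{\epsilon}\le d\le n/2$ this graph is whp an $(n,d,K)$-expander, with $K$ depending only on $\epsilon$. Now apply Theorem \ref{thm:sync}.
\end{proof}

Applied to $G(n,p)$ with $p=o(1)$, Theorem \ref{thm:sync} gives a short proof of the unanimity statement in \cite{GS}.

\begin{corollary}
Let $(\log n)^{160}\le d\le n^{1/20}$. Then whp asynchronous majority dynamics reaches unanimity on each of the following:
\begin{enumerate}
\item any connected non-bipartite $d$-regular Ramanujan graph;
\item $G(n,d/n)$, and a uniformly random $d$-regular graph;
\item the Cayley graph of $\mathbb Z_2^k$, where $n=2^k$, with a uniformly random set of $d$ nonzero generators.
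\end{enumerate}
\end{corollary}
\begin{proof}
In (i) we may take $K=2$. In (ii), whp $K=O(1)$, by \cite{Vu} and \cite{BFSU} respectively. In (iii), the nontrivial eigenvalues are $\sum_s(-1)^{a\cdot s}$ for $a\neq0$, where $s$ runs over the generators. Hoeffding's inequality and a union bound show that whp $K=3\sqrt{\log n}$ is admissible. Now apply Theorem \ref{thm:async}.
\end{proof}

In (iii) every pair of edges at a vertex lies in a $4$-cycle, so the graph is far from locally tree-like.

\section{Overview of the proof}

We use the following notation. The standard probabilistic tools are collected in Appendix~\ref{app}.
\begin{itemize}
\item $V$ is the vertex set and $\Gamma(v)$ is the neighbourhood of $v$. The \emph{density} of $S\subseteq V$ is $\nu(S)=|S|/n$.
\item For $f:V\to\mathbb R$, we put $\av f=\frac1n\sum_vf(v)$ and $\|f\|^2=\av{f^2}$.
\item $\sigma_t$ is the colouring at time $t$, and $x=\sigma_0$. The \emph{lead} is $m_t=\av{\sigma_t}$.
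\item $h_t=A\sigma_t$, and $z_t(v)=\lceil h_t(v)/2\rceil$ is the \emph{level} of $v$. It moves by one when a neighbour of $v$ changes colour.
\item The \emph{threshold} $k_t(v)$ is $-1$ if $v$ has even degree and $\sigma_t(v)=+1$, and is $0$ otherwise. An update gives $v$ the colour $+1$ exactly when $z_t(v)>k_t(v)$.
\end{itemize}
Put $R=A-\frac dnJ$. In an $(n,d,K)$-expander,
\begin{equation}\label{eq:mix}
Af=d\av f+Rf,\qquad \|Rf\|\le K\sqrt d\,\|f\|.
\end{equation}
Two consequences are used repeatedly:
\begin{gather}
\sum_v (Af)(v)^2\le \frac{2d^2}{n}\Big(\sum_v f(v)\Big)^2+2K^2d\sum_vf(v)^2,\label{eq:sq}\\
\nu\big\{v:|\Gamma(v)\cap S|<d\nu(S)/2\big\}\le \frac{4K^2}{d\nu(S)}.\label{eq:nbr}
\end{gather}

The lead is initially too small to follow directly, so we follow the effect of changing one initial colour. By monotonicity, on average at most $\sqrt n$ initial colours are pivotal for the colour of a given vertex. We show that, while the lead is small, the number of pivotal colours is multiplied by a power of $d$ in each round. This cannot continue, so the lead must become large. The set of vertices affected by one initial colour is much too small for \eqref{eq:mix} to be useful. The sum of these sets over all initial colours is well spread, however, and we apply \eqref{eq:mix} to that sum.

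There are eight steps.
\begin{enumerate}[label=(\arabic*)]
\item We bound the expected number of pivotal colours.
\item We show that a lead of $12K/\sqrt d$ results in unanimity.
\item For the asynchronous schedule, we give coarse estimates for the early part of the process.
\item We show that about $n/\sqrt d$ vertices are at their threshold throughout this period.
\item We use these vertices to multiply the pivotal colours.
\item For the daily schedules, we find fresh randomness in the levels on each day.
\item We use it to multiply the pivotal colours.
\item We deduce the three theorems.
\end{enumerate}

Several ingredients come from earlier work. Growth by a factor $\sqrt d$ per day was predicted in \cite{BCOTT}, and changes are passed through tied vertices in \cite{CKLT}. The bound in Step 1 is standard \cite{OD}, and Step 2 adapts an argument of \cite{MNT}. Step 4 is in the spirit of the differential equation method \cite{Wor}. In Step 6, conditioning on colour histories and on degrees into history classes is taken from \cite{GS}, and reshuffling the neighbourhoods of two vertices is a device used by Cook \cite{Cook}.

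\section{Step 1 - Counting pivotal colours}

For a vertex $i$ with $x_i=-1$, let $\sigma^i$ be the process obtained by changing $x_i$ to $+1$, using the same graph and schedule. Define
\[
D_t(i)=\{v:\sigma^i_t(v)\ne\sigma_t(v)\}.
\]
If $x_i=+1$, put $D_t(i)=\emptyset$.

\begin{lemma}\label{lem:piv}
For any graph and any of the three schedules:
\begin{enumerate}
\item Suppose that $v$ updates when it has at least $j$ neighbours in $D_t(i)$ and $k_t(v)-j<z_t(v)\le k_t(v)$. Then $v$ has different colours in $\sigma$ and $\sigma^i$ after the update.
\item For every fixed $t$, we have $\E\sum_i|D_t(i)|\le n^{3/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The update rule is monotone, so $\sigma_t(v)$ is a nondecreasing function of $x$. In particular $\sigma^i_t\ge\sigma_t$. In (i), the update gives $v$ the colour $-1$ in $\sigma$. In $\sigma^i$ its level is at least $z_t(v)+j>k_t(v)$ and its threshold is at most $k_t(v)$, so it receives $+1$.

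For (ii), condition on the graph and the schedule. By monotonicity, $\P(v\in D_t(i))=\frac12\E[\sigma_t(v)x_i]$. Summing over $i$ gives at most $\frac12\E|\sum_ix_i|\le\sqrt n$. Now sum over $v$.
\end{proof}

\section{Step 2 - A large lead wins}

\begin{lemma}\label{lem:end}
Let $G$ be an $(n,d,K)$-expander with $d\ge256K^2$, and start from any colouring with $|m|\ge12K/\sqrt d$. Then whp unanimity is reached by time $4\log n$ under the asynchronous schedule, and within $\lceil(4/q)\log n\rceil$ days under the $q$-lazy schedule. Under the synchronous schedule it is always reached within $2+\log n/\log(d/64K^2)$ days.
\end{lemma}
\begin{proof}
By symmetry assume $m>0$. Let $B$ be the set of vertices of colour $-1$, let $Y=|B|$, and let $W=\{v:h(v)\le0\}$. A vertex outside $W$ receives $+1$ when it updates. We claim that
\begin{equation}\label{eq:W}
|W|\le Y/4\qquad\text{whenever } m\ge6K/\sqrt d.
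\end{equation}
Each $v\in W$ has $|R\sigma(v)|\ge dm$, so $\nu(W)\le K^2/(dm^2)\le1/36$. This gives \eqref{eq:W} if $Y\ge n/8$. If $Y\le n/8$, each $v\in W$ has at least $d/4$ neighbours in $B$, and so $R\one_B(v)\ge d/8$. Hence $|W|\le64K^2Y/d\le Y/4$.

Under the synchronous schedule the next value of $Y$ is at most $|W|$, so these bounds give the last assertion.

For the other schedules, stop the process if $m$ falls below $6K/\sqrt d$. Until then $2^Y$ is a supermartingale. Indeed, in continuous time $Y$ rises at rate at most $Y/4$ and falls at rate at least $3Y/4$. In one lazy day the expectation of $2^Y$ is multiplied by at most $(1+q)^{Y/4}(1-q/2)^{3Y/4}\le1$. The process is therefore stopped with probability at most $2^{-3Kn/\sqrt d}=o(1)$. The same rates show that the expectation of $Y$, on the event of not having stopped, is at most $ne^{-t/2}$ at time $t$, or $n(1-q/2)^t$ on day $t$. Markov's inequality finishes the proof.
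\end{proof}

\section{Step 3 - Asynchronous updates, Part 1}

In Steps 3--5, $G$ is as in Theorem \ref{thm:async}, $n$ is large, and $c,C$ denote positive absolute constants. Put
\[
\tau=d^{-0.05},\qquad g=\lfloor d^{0.38}\rfloor,\qquad N=\lceil nd^{-0.56}\rceil .
\]
Let $T$ be the least integer with $g^T\ge n^{0.51}d^{0.56}$, and let $t_*=(T+1)\tau$. With $\ell=\log n/\log d\ge20$, we have $T-1\le1.35\ell+1.5$. Since also $K\log n\le d^{0.01}$, it follows that
\begin{equation}\label{eq:par}
d^{0.66(T-1)}\le n/d,\qquad T+1\le\log n,\qquad K^4t_*\le d^{-0.01}.
\end{equation}

In Step 5 we need to know that certain vertices will keep their colours. To \emph{probe} a vertex at time $t$ is to reveal whether its clock rings during $(t,t+1]$. If it does not, the vertex is \emph{locked}. We probe a vertex only at time $0$ or at one of its own rings, and we choose it using information already revealed. No vertex is probed twice, and at most $3N(T+1)$ are probed in all. Thus
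\begin{equation}\label{eq:probed}
\nu\{\text{probed vertices}\}\le4d^{-0.55}=o(d^{-1/2}),
\end{equation}
and each probe locks its vertex with probability $1/e$, independently of the past.

We work in the filtration generated by $x$, the rings so far and the answers to the probes. Let $\lambda_t(u)$ be the intensity of the clock of $u$ in this filtration, for $t\le t_*\le\frac12$. It equals $1$ if $u$ is unprobed and $0$ if $u$ is locked. If $u$ was probed at time $s$ and is not locked, it equals $1/(1-e^{-(s+1-t)})\le3$ until the next ring of $u$, and $1$ afterwards. So $0\le\lambda_t(u)\le3$ always.

Let $f^+_t(u)=\lambda_t(u)$ if an update would change $u$ from $-1$ to $+1$, and $f_t^+(u)=0$ otherwise. Define $f^-_t$ in the same way for changes from $+1$ to $-1$. Finally, put
\[
\alpha^\pm_t=\av{f^\pm_t},\qquad \theta=\inf\{t:|m_t|\ge d^{-1/2}\}.
\]

\begin{lemma}\label{lem:coarse}
Whp the following hold.
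\begin{enumerate}
\item $\nu\{z_0=k\}\le C/\sqrt d$ for all $k$. Also $\nu\{x=a,\ z_0=k\}\ge c/\sqrt d$ for $a=\pm1$ and $|k|\le10\sqrt d$.
\item $\big|m_t-2\int_0^t(\alpha_r^+-\alpha_r^-)\,dr\big|\le2n^{-0.4}$ for all $t\le t_*$.
\item $\alpha_t^\pm\ge c$ for all $t<\min\{\theta,t_*\}$.
\item If $\theta\le T\tau$, then $|m_t|\ge12K/\sqrt d$ for some $t\le t_*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the densities in (i), the lead $m_0$, and the two densities $\nu\{h_0>-\sqrt d/4\}$ and $\nu\{h_0<\sqrt d/4\}$. Changing one coordinate of $x$ alters each by at most $3d/n$. By McDiarmid's inequality, whp all are within $n^{-0.4}$ of their means. Lemma \ref{lem:llt} now gives (i). The central limit theorem shows that the last two densities are at least $0.56$, because each $h_0(v)$ has variance at most $2d$.

The lead has jumps of size $2/n$ and drift $2(\alpha^+-\alpha^-)$. So (ii) follows from Lemma \ref{lem:freed}.

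Whp there are at most $2t_*n$ rings up to time $t_*$. Then for every $t\le t_*$ we have $\|R(\sigma_t-\sigma_0)\|^2\le8K^2dt_*=o(d)$, by \eqref{eq:mix} and \eqref{eq:par}. Hence
\begin{equation}\label{eq:close}
|h_t(v)-h_0(v)-dm_t|\le\sqrt d/4\qquad\text{for all but $o(n)$ vertices } v.
\end{equation}

For (iii), consider the vertices with $x_v=-1$ and $\sqrt d\le z_0(v)\le2\sqrt d$. By (i) they have density bounded away from zero. All but $o(n)$ of them satisfy \eqref{eq:close} and have neither rung nor been probed. For $t<\theta$ these have $h_t(v)>0$, and so $f^+_t(v)=1$. The argument for $\alpha^-$ is the same.

For (iv), suppose that $m_\theta>0$; the other case is symmetric. While $t\le t_*$ and $\frac12d^{-1/2}\le m_t\le12Kd^{-1/2}$, \eqref{eq:close} gives $\nu\{h_t>0\}\ge0.56-o(1)$. Therefore
\[
\alpha^+_t-\alpha_t^-\ge\nu\{h_t>0\}-\nu\{\sigma_t=+1\}-o(1)\ge0.05 .
\]
By (ii), $m_t\ge d^{-1/2}+0.1(t-\theta)-4n^{-0.4}$ for as long as $m_t$ stays in this interval. So it leaves through the upper end, within time $121K/\sqrt d<\tau$.
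\end{proof}

\section{Step 4 - Asynchronous updates, Part 2}

The goal of this section is a local limit estimate for the empirical distribution of the levels.

\begin{lemma}\label{lem:levels}
Suppose we are given at most $n$ pairs $(s,S)$, where $s$ is a deterministic time and $S\subseteq V$ is determined by the information available at time $s$. Then whp, for all $t<\min\{\theta,t_*\}$:
\begin{enumerate}
\item $\nu\{z_t=k\}\le C/\sqrt d$ for all $k$;
\item $\nu\{\sigma_t=-1,\ z_t=0\}\ge c/\sqrt d$;
\item for each given pair with $s<t$,
\[
\nu\{v\in S:z_t(v)=0\}\le\frac{C\nu(S)}{\sqrt{d(t-s)}}+o(d^{-1/2}).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We treat three choices of a set $Z_t$ together. These are $Z_t=V$ with $s=0$, then $Z_t=\{\sigma_t=-1\}$ with $s=0$, and finally $Z_t=S$ for a given pair $(s,S)$. Let $\mu_t(k)=\nu\{v\in Z_t:z_t(v)=k\}$.

The level of $v$ rises at rate $Af_t^+(v)=d\alpha_t^++Rf_t^+(v)$, and falls at rate $d\alpha_t^-+Rf_t^-(v)$. Hence, for $t\ge s$,
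\[
\mu_t=\mu_s+\int_s^t(L_r\mu_r+e_r+e'_r)\,dr+M_t .
\]
Here $L_r$ is the forward generator of the walk on $\mathbb Z$ that steps up at rate $d\alpha^+_r$ and down at rate $d\alpha_r^-$, and
\[
e_r(k)=\sum_\pm\Big\langle\one_{Z_r}\cdot Rf^\pm_r\cdot\big(\one\{z_r=k\mp1\}-\one\{z_r=k\}\big)\Big\rangle .
\]
The term $e'_r$ accounts for vertices that enter or leave $Z_r$ by changing colour. It vanishes except for the second choice of $Z_t$, where $|e'_r(k)|\le3\nu\{z_r=k\}$.

Each $M(k)$ is a martingale with jumps at most $3d/n$. Its predictable quadratic variation up to time $t_*$ is at most $14d^2/n\le14n^{-0.9}$. By Lemma \ref{lem:freed} and a union bound, whp $|M_t(k)|\le n^{-0.4}$ for all $t\le t_*$, all $k$ and all choices of $Z$. Assume this and the conclusions of Lemma \ref{lem:coarse}. The rest of the proof is deterministic.

Let $p_{r,t}$ be the law of the displacement of the walk during $[r,t]$. Applying variation of constants to $\mu-M$, and using $|L_rM_r|\le12dn^{-0.4}$, we obtain
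\begin{equation}\label{eq:duh}
\mu_t=p_{s,t}*\mu_s+\int_s^tp_{r,t}*(e_r+e'_r)\,dr+O(dn^{-0.4}).
\end{equation}
The last term is $o(d^{-1/2})$. By Lemma \ref{lem:coarse}(iii) and Lemma \ref{lem:skellam},
\begin{equation}\label{eq:kernel}
\max_kp_{r,t}(k)\le\frac C{\sqrt{d(t-r)}},\qquad\sum_k\big(p_{r,t}(k+1)-p_{r,t}(k)\big)^2\le\frac C{(d(t-r))^{3/2}} .
\end{equation}

Let $\Xi$ be the supremum of $\sqrt d\,\nu\{z_r=k\}$ over all $k$ and all $r<\min\{\theta,t_*\}$. It is finite. Since $\|Rf^\pm_r\|\le3K\sqrt d$, the Cauchy--Schwarz inequality and \eqref{eq:kernel} give
\begin{align*}
|p_{r,t}*e_r(k)|&\le\sum_\pm\|Rf_r^\pm\|\cdot\big\|p_{r,t}(k-z_r\mp1)-p_{r,t}(k-z_r)\big\|\\
&\le CK\sqrt d\,\Big(\frac{\Xi}{\sqrt d}\Big)^{1/2}(d(t-r))^{-3/4}.
\end{align*}
The integral of this over $r$ is at most $CKt_*^{1/4}\,\Xi^{1/2}d^{-1/2}$, and $Kt_*^{1/4}=o(1)$ by \eqref{eq:par}.

Take $Z_t=V$. Then \eqref{eq:duh} and Lemma \ref{lem:coarse}(i) give $\Xi\le C+o(1)\,\Xi^{1/2}$. So $\Xi$ is bounded, which is (i). The integral of $p_{r,t}*e'_r$ is then $O(t_*d^{-1/2})$. For every choice of $Z_t$ we conclude that
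\[
\mu_t(k)=p_{s,t}*\mu_s(k)+o(d^{-1/2}).
\]
Part (iii) follows from this and \eqref{eq:kernel}.

For (ii), the law $p_{0,t}$ has mean $d\int_0^t(\alpha_r^+-\alpha_r^-)\,dr$. By Lemma \ref{lem:coarse}(ii), this is at most $\sqrt d$ in absolute value when $t<\theta$. Its variance is at most $6dt_*=o(d)$. So it gives mass at least $\frac12$ to $[-10\sqrt d,10\sqrt d]$, and (ii) follows from Lemma \ref{lem:coarse}(i).
\end{proof}

\section{Step 5 - Asynchronous updates, Part 3}

\begin{proposition}\label{prop:async}
Whp $\theta\le T\tau$.
\end{proposition}
\begin{proof}
We say that \emph{stage $j$ is complete} if, by time $j\tau$, we have constructed a set $H$ of $N$ locked vertices and subsets $B_i\subseteq H$, for $i\in V$, such that:
\begin{enumerate}[label=(\alph*)]
\item $B_i\subseteq D_t(i)$ for all $t\in[j\tau,\frac12]$;
\item each vertex of $H$ lies in exactly $g^j$ of the sets $B_i$;
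\item $|B_i|\le d^{0.66j}$ for all $i$.
\end{enumerate}
If some stage cannot be completed, the construction stops.

For stage $0$, probe $3N$ vertices of colour $-1$ at time $0$. Since $3/e>1$, whp at least $N$ of them are locked. Let $H$ consist of $N$ such vertices. Put $B_i=\{i\}$ for $i\in H$, and $B_i=\emptyset$ otherwise.

Now suppose that stage $j<T$ is complete. Write $\beta=N/n\ge d^{-0.56}$ and $a_i(v)=|\Gamma(v)\cap B_i|$.

\smallskip
\emph{Most vertices are adjacent to many of the sets.} By (b) and \eqref{eq:nbr}, we have $\sum_ia_i(v)\ge g^jd\beta/2$ outside a set of density $4K^2/(d\beta)\le d^{-0.4}$. By (c) and \eqref{eq:par}, $|B_i|\le n/d$. So \eqref{eq:sq} gives $\sum_va_i(v)^2\le4K^2d|B_i|$, and hence $\av{\sum_ia_i^2}\le4K^2dg^j\beta$. By Markov's inequality, $\sum_ia_i(v)^2\le4K^2d^{1.03}g^j\beta$ outside a set of density $d^{-0.03}$.

Let $S$ be the union of these two exceptional sets, so that $\nu(S)\le2d^{-0.03}$. For $v\notin S$, the Cauchy--Schwarz inequality gives
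\begin{equation}\label{eq:many}
|\{i:a_i(v)>0\}|\ge\frac{(g^jd\beta/2)^2}{4K^2d^{1.03}g^j\beta}=\frac{g^j\beta d^{0.97}}{16K^2}\ge g^{j+1}.
\end{equation}

\smallskip
\emph{Eligible vertices.} Let $\Delta=\tau/\lceil d^{0.3}\rceil$, so that $\frac12d^{-0.35}\le\Delta\le d^{-0.35}$. For each multiple $r$ of $\Delta$ in $[j\tau,(j+1)\tau)$, let $X_r$ be the set of vertices that have spent total time at least $\Delta$ at level $0$ during $[j\tau,r]$.

Given $t\in[(j+\frac12)\tau,(j+1)\tau)$, let $r$ be the multiple of $\Delta$ with $\Delta\le t-r<2\Delta$. Call $v$ \emph{eligible} at time $t$ if
\[
v\text{ is unprobed},\qquad\sigma_t(v)=-1,\qquad z_t(v)=0,\qquad v\notin S\cup X_r .
\]
By the definition of $X_r$, each vertex is eligible for total time at most $3\Delta$ during this stage.

Apply Lemma \ref{lem:levels} to the pairs $(j\tau,S)$ and $(r,X_r)$ from all stages, taking the sets to be empty once the construction has stopped. Assume its conclusions, and suppose that $\theta>(j+1)\tau$. Part (i) gives $\nu(X_r)\le C\tau/(\Delta\sqrt d)$. By part (iii), the vertices of $S\cup X_r$ at level $0$ at time $t$ have density at most
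\[
\frac{C}{\sqrt d}\Big(\frac{d^{-0.03}}{\sqrt\tau}+\frac{\tau}{\Delta^{3/2}\sqrt d}+o(1)\Big)
\le\frac{C}{\sqrt d}\big(d^{-0.005}+d^{-0.025}+o(1)\big)=o(d^{-1/2}).
\]
By part (ii) and \eqref{eq:probed}, at least $cn/\sqrt d$ vertices are therefore eligible at every such time $t$.

\smallskip
\emph{Hits.} A \emph{hit} is a ring of a vertex that was eligible just before it rang. We probe the vertices of the first $3N$ hits, which are therefore distinct.

Eligible vertices ring at rate $1$. Under the assumptions above, the number of hits in this stage has compensator at least $c\tau n/(2\sqrt d)\ge6N$. So by Lemma \ref{lem:freed} and Hoeffding's inequality, apart from an event of probability $O(e^{-cN})$, there are at least $3N$ hits and at least $N$ of the probed vertices are locked. Let $H'$ consist of $N$ of these locked vertices. Using \eqref{eq:many}, assign each $v\in H'$ to exactly $g^{j+1}$ indices $i$ with $a_i(v)>0$. Let $B_i'$ be the set of vertices assigned to $i$.

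We check that $H'$ and the sets $B'_i$ complete stage $j+1$. Property (b) holds by construction. If $v\in B_i'$, then at its hit $v$ was at its threshold and had a neighbour in $B_i\subseteq D_t(i)$. By Lemma \ref{lem:piv}(i) it entered $D_t(i)$, and it remains there because it is locked. This gives (a).

For (c), the number of hits among the neighbours of $B_i$ always has compensator at most
\[
2d|B_i|\cdot3\Delta\le6d^{0.65}d^{0.66j}\le\tfrac12d^{0.66(j+1)}.
\]
By Lemma \ref{lem:freed}, this number exceeds $d^{0.66(j+1)}$ with probability at most $2\exp(-d^{0.66}/8)$. Since $d\ge(\log n)^{100}$, we may take a union bound over all $i$ and all stages.

\smallskip
\emph{Conclusion.} We have shown that whp either $\theta\le T\tau$ or stage $T$ is complete. In the second case
\[
\sum_i|D_{T\tau}(i)|\ge Ng^T\ge n^{1.51}.
\]
By Lemma \ref{lem:piv}(ii), this has probability at most $n^{-0.01}$.
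\end{proof}

\section{Step 6 - Daily updates, Part 1}

In Steps 6 and 7 we treat Theorems \ref{thm:lazy} and \ref{thm:sync} together, with $q=1$ in the latter. The day $t$ stays bounded, and constants may depend on $K$, $q$ and $t$.

Fix a partition of $V$ into two \emph{sides} $V_1,V_2$ whose sizes differ by at most one. The \emph{day $t$ type} of $v$ records its side and its colours $\sigma_0(v),\dots,\sigma_t(v)$. We also use ``type'' for the set of vertices sharing such a record. Let $\Ev_t$ be the event that $G$ is an $(n,d,K)$-expander and $|m_s|<12K/\sqrt d$ for all $0\le s\le t$. An event holds \emph{whp on $\Ev_t$} if the probability that $\Ev_t$ occurs without it is $o(1)$.

Apply \eqref{eq:mix} to $\one_{\Gamma(v)}$. Since $d=o(n)$, we find that for fixed $\gamma>0$ and every vertex $v$ of an expander,
\begin{equation}\label{eq:codeg}
|\{v':|\Gamma(v)\cap\Gamma(v')|>\gamma d\}|\le8K^2/\gamma^2 .
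\end{equation}

\begin{lemma}\label{lem:fresh}
For each $t\ge0$ there is a constant $c>0$ such that, for each side $V_a$, there are a $\sigma$-field $\F$ and an $\F$-measurable set $U\subseteq V_a$ with the following properties.
\begin{enumerate}
\item $\F$ determines $G[V_a]$, the restrictions of $\sigma_0,\dots,\sigma_t$ and $z_0,\dots,z_{t-1}$ to $V_a$, and which vertices of $V_a$ are awake on days $1,\dots,t+1$.
\item The vertices of $U$ are awake on day $t+1$, and $\nu(U)\ge c$ whp on $\Ev_t$.
\item $\P(z_t(v)=k\mid\F)\ge c/\sqrt d$ for all $v\in U$ and all integers $|k|\le2\sqrt d$.
\item Let $I_v$, for $v\in U$, be $\F$-measurable intervals of at most $\sqrt d$ integers, and put $p=\sum_v|I_v|/\sqrt d$. Then
\[
\Var\Big(\sum_{v\in U}\one\{z_t(v)\in I_v\}\,\Big|\,\F\Big)\le\frac1c\Big(p+\frac{p^2d}{n}\Big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $t$. First we note that the lemma for day $t$ implies the following statement, for some constant $c'>0$.
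\begin{quote}
$(\ast_t)$ Whp on $\Ev_t$, each side contains a day $t$ type with at least $c'n$ vertices satisfying $z_t\ge1$ and at least $c'n$ satisfying $z_t\le-1$.
\end{quote}
To see this, choose a type containing at least $2^{-t-1}|U|$ vertices of $U$; this choice is $\F$-measurable. Let $I_v$ be empty outside this type. Inside it, take first $I_v=\{1,\dots,\lfloor\sqrt d\rfloor\}$ and then $I_v=\{-\lfloor\sqrt d\rfloor,\dots,-1\}$. By (ii)--(iv), both counts have conditional mean $\Omega(n)$ and conditional variance $o(n^2)$, so Chebyshev's inequality gives $(\ast_t)$.

We now prove the lemma for day $t$, assuming $(\ast_{t-1})$ if $t\ge1$. Let $V_b$ be the side other than $V_a$.

\smallskip
\textit{Case 1: $t=0$, or $q<1$.} If $t=0$, let $\F$ be generated by $G$, the restriction of $x$ to $V_a$, and the awake set of $V_a$ on day $1$. Put $Q=V_b$. If $t\ge1$, let $\F$ be generated by $G$, $x$, the awake sets before day $t$, and the awake sets of $V_a$ on days $t$ and $t+1$. Let $Q$ be the set of vertices of $V_b$ that would change colour if awake on day $t$. The vertices of a day $t-1$ type share their colour, so one of the two groups in $(\ast_{t-1})$ lies in $Q$.

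In both situations (i) holds, and $\nu(Q)\ge c'$ whp on $\Ev_t$, for a constant $c'>0$. Given $\F$, the colours $\sigma_t(u)$ for $u\in Q$ are independent, with variances bounded away from zero. All other day $t$ colours are determined.

If $G$ is not an expander, put $U=\emptyset$. Otherwise let $U$ be the set of $v\in V_a$ that are awake on day $t+1$ and satisfy
\[
|\Gamma(v)\cap Q|\ge c'd/2,\qquad\big|\E[z_t(v)\mid\F]\big|\le C\sqrt d .
\]
When $\nu(Q)\ge c'$, the first inequality fails on a set of density $O(1/d)$, by \eqref{eq:nbr}. For the second, put $\bar\sigma=\E[\sigma_t\mid\F]$. The difference $m_t-\av{\bar\sigma}$ has mean zero and variance at most $1/n=o(1/d)$. So whp on $\Ev_t$ we have $|\av{\bar\sigma}|\le13K/\sqrt d$, and hence $\|A\bar\sigma\|\le14K\sqrt d$. For large $C$, the second inequality therefore fails on a set of density at most $1/10$. Both inequalities are independent of who is awake on day $t+1$, so (ii) follows. Lemma \ref{lem:llt} gives (iii).

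For (iv), put $p_v=|I_v|/\sqrt d\le1$ for $v\in U$, and $p_v=0$ otherwise. All probabilities in this paragraph are conditional on $\F$. Suppose that $v,v'\in U$ have $\kappa\le c'd/4$ common neighbours. Given the colours of those neighbours, $z_t(v)$ and $z_t(v')$ are independent, and each has variance $\Omega(d)$. By Lemma \ref{lem:llt}, changing one of those colours changes the conditional probability that $z_t(v)\in I_v$ by $O(|I_v|/d)=O(p_v/\sqrt d)$. By the Efron--Stein inequality, that conditional probability has variance $O(\kappa p_v^2/d)$. The same holds for $v'$. So the two indicators have covariance $O(\kappa p_vp_{v'}/d)$.

By \eqref{eq:sq}, the sum of these covariances is at most
\[
\frac Cd\sum_u\Big(\sum_{v\in\Gamma(u)}p_v\Big)^2=O\Big(\frac{p^2d}n+p\Big).
\]
By \eqref{eq:codeg}, each $v$ has $O(1)$ remaining partners $v'$, including itself. Each of these contributes at most $\P(z_t(v)\in I_v)=O(p_v)$. This proves (iv).

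\smallskip
\textit{Case 2: $t\ge1$ and $q=1$, in the setting of Theorem \ref{thm:sync}.} Reveal $x$, the graphs $G[V_1]$ and $G[V_2]$, the day $t-1$ types, and the number of neighbours of every vertex in every type. This determines $z_0,\dots,z_{t-1}$ and $\sigma_t$. By induction on the day, every graph with the same two induced subgraphs and the same numbers of neighbours in these sets produces the same colourings up to day $t$. All such graphs have the same degree sequence. So $G$ is conditionally uniform among them.

Within each type in $V_a$, pair up the vertices uniformly at random, leaving at most one unpaired. Call the first vertex of each pair, in a fixed ordering of $V$, its \emph{leader}. Reveal the neighbourhoods of the unpaired vertices. For each pair $\{v,v'\}$, reveal the set of vertices of $V_b$ adjacent to both, and the set $P_{vv'}$ of vertices of $V_b$ adjacent to exactly one. Let $\F$ be generated by everything revealed. Then (i) holds.

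It remains only to divide each $P_{vv'}$ between $v$ and $v'$. These two vertices have the same type. So a division is consistent with $\F$ exactly when, for every type $Q\subseteq V_b$, it gives $v$ the prescribed number of elements of $P_{vv'}\cap Q$. Hence the sets $\Gamma(v)\cap P_{vv'}\cap Q$ are independent uniformly random subsets of prescribed sizes. The levels $z_t(v)$ of the leaders are therefore conditionally independent. Each is an integer plus a sum of independent hypergeometric variables, and has variance at most $\deg(v)/4$.

Let $U$ be the set of leaders whose level has conditional variance in $[c''d,d]$ and conditional mean at most $C\sqrt d$ in absolute value. Here $c''$ is a small constant and $C$ a large one. Lemmas \ref{lem:llt} and \ref{lem:hyp} give (iii), and together with independence they give (iv).

We now check (ii); the statements below hold whp on $\Ev_t$. By $(\ast_{t-1})$ there is a type $Q\subseteq V_b$ in which both day $t$ colours occur on at least $c'n$ vertices. By \eqref{eq:nbr}, all but $o(n)$ vertices have at least $c'd/2$ neighbours of each day $t$ colour in $Q$. By \eqref{eq:codeg}, all but $o(n)$ pairs have at most $c'd/4$ common neighbours. (A vertex whose type has at least $\sqrt n$ members is paired badly with probability $O(n^{-1/2})$, and smaller types contain $o(n)$ vertices in total.)

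For the remaining pairs, $P_{vv'}\cap Q$ has at most $4d$ elements. At least $c'd/4$ of them are adjacent to each of $v$ and $v'$, and at least $c'd/4$ have each colour. By Lemma \ref{lem:hyp}, the variance condition holds for these pairs.

Finally, $\|h_t\|\le13K\sqrt d$, so $|z_t(v)|\le C\sqrt d/2$ outside a set of density $1/20$. By Chebyshev's inequality and conditional independence, the leaders whose level differs from its conditional mean by more than $C\sqrt d/2$ also have density at most $1/20$. The leaders have density $\frac14-o(1)$, so $\nu(U)\ge1/10$.
\end{proof}

\section{Step 7 - Daily updates, Part 2}

\begin{proposition}\label{prop:daily}
There is a bounded $t^*=t^*(n)\le\lceil2/\epsilon\rceil+1$ such that $\P(\Ev_{t^*})=o(1)$.
\end{proposition}
\begin{proof}
We define positive constants $a_t,b_t,\gamma_t\le1$ recursively below; they do not depend on $n$. Put $s_0=1$ and $s_{t+1}=\lceil a_t\sqrt d\,s_t\rceil$. Let $t^*$ be the first $t$ with $s_t>\gamma_tn/\sqrt d$. Since $d\ge n^\epsilon$, we have $t^*\le\lceil2/\epsilon\rceil+1$ for large $n$.

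We claim that for each $t\le t^*$, whp on $\Ev_t$, there is a family $(B_i)_{i\in I}$ such that
\begin{equation}\label{eq:family}
|I|\ge b_tn,\qquad B_i\subseteq V_1\cap D_t(i),\qquad|B_i|=s_t,\qquad w:=\sum_{i\in I}\one_{B_i}\le\frac{\sqrt d\,s_t}{b_t}.
\end{equation}
The family will be a function of the information listed in Lemma \ref{lem:fresh}(i), for the side $V_1$ and day $t$. For $t=0$, take $I=\{i\in V_1:x_i=-1\}$, $B_i=\{i\}$ and $b_0=1/5$.

Suppose that $t<t^*$ and that \eqref{eq:family} holds. Write $s=s_t$. Take $\F$, $U$ and $c$ from Lemma \ref{lem:fresh} for the side $V_1$. Put
\[
j_i(v)=\min\{|\Gamma(v)\cap B_i|,\lfloor\sqrt d\rfloor\},\qquad V_1'=\{v\in V_1:Aw(v)\le4ds/c\},
\]
and
\[
B_i'=\{v\in V_1':v\text{ is awake on day }t+1,\ \ k_t(v)-j_i(v)<z_t(v)\le k_t(v)\}.
\]
By Lemma \ref{lem:piv}(i), $B_i'\subseteq D_{t+1}(i)$. No vertex lies in more than $4ds/c$ of the sets $B_i'$. These sets are determined by the information listed in Lemma \ref{lem:fresh}(i) for day $t+1$. We show that many of them are large.

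Let $U'=U\cap V_1'$, which is $\F$-measurable. Assume that $G$ is an expander and that $\nu(U)\ge c$. Since $\av{Aw}\le2d\av w\le2ds$, we have $\nu(U')\ge c/2$. Also $\av w\ge b_ts$ and $\|w\|^2\le\sqrt d\,s^2/b_t$. So \eqref{eq:mix} gives
\[
\sum_{i\in I}\sum_{v\in U'}|\Gamma(v)\cap B_i|=n\av{\one_{U'}\,Aw}\ge n\Big(\frac{cb_t}2\,ds-O(d^{3/4}s)\Big)\ge\frac{cb_t}3\,dsn .
\]
By \eqref{eq:sq}, replacing $|\Gamma(v)\cap B_i|$ by $j_i(v)$ reduces each inner sum by at most
\[
\frac2{\sqrt d}\sum_v|\Gamma(v)\cap B_i|^2\le\frac{4d^{3/2}s^2}n+4K^2\sqrt d\,s\le(4\gamma_t+o(1))\,ds .
\]
Choose $\gamma_t=cb_t/100$, and put $p_i=\sum_{v\in U'}j_i(v)/\sqrt d$. Then $\sum_ip_i\ge\frac14cb_t\sqrt d\,sn$, while $p_i\le2\sqrt d\,s$ for each $i$. Hence at least $cb_tn/16$ indices $i$ satisfy $p_i\ge\frac18cb_t\sqrt d\,s$.

For such an index, Lemma \ref{lem:fresh} shows that $|B_i'\cap U'|$ has conditional mean at least $cp_i$. Its conditional variance is $O(p_i+p_i^2d/n)=o(p_i^2)$, because $p_i\to\infty$ and $d=o(n)$. So it is at least $cp_i/2$ with conditional probability $1-o(1)$, uniformly in $i$. By Markov's inequality, whp this holds for at least half of these indices.

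Put $a_t=c^2b_t/16$. Keep the indices with $|B'_i|\ge s_{t+1}$, and keep the first $s_{t+1}$ elements of each of their sets. This gives \eqref{eq:family} for day $t+1$, with $b_{t+1}=\min\{cb_t/32,\ ca_t/4\}$, and proves the claim.

It follows that whp on $\Ev_{t^*}$,
\[
\sum_i|D_{t^*}(i)|\ge b_{t^*}\gamma_{t^*}\,n^2/\sqrt d .
\]
By Lemma \ref{lem:piv}(ii), this event has probability $O(\sqrt{d/n})=o(1)$.
\end{proof}

\section{Step 8 - Wrapping up the proofs of Theorems \ref{thm:async}, \ref{thm:lazy} and \ref{thm:sync}}

In the setting of Theorem \ref{thm:async}, Proposition \ref{prop:async} and Lemma \ref{lem:coarse}(iv) show that whp $|m_t|\ge12K/\sqrt d$ for some $t\le\frac12$. The first time this happens is a stopping time for the original process, without probes. Applying Lemma \ref{lem:end} from that time gives unanimity by time $5\log n$, whp.

In the setting of Theorem \ref{thm:lazy} or \ref{thm:sync}, the graph is whp an expander. So Proposition \ref{prop:daily} shows that whp $|m_t|\ge12K/\sqrt d$ for some $t\le\lceil2/\epsilon\rceil+1$. By Lemma \ref{lem:end}, unanimity follows whp after $O(\log n)$ further days if $q<1$, and after $O(1/\epsilon)$ further days if $q=1$. \qed

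\section{Concluding Remarks}

We have made no attempt to optimise the exponents $100$ and $1/20$ in Theorem \ref{thm:async}. The upper bound on $d$ is there to allow a crude martingale estimate in Step 4, and to keep the sets $B_i$ below size $n/d$ in Step 5.

Three questions remain. Does Theorem \ref{thm:lazy} hold for $q=1$? Does the initial majority win in the settings considered here? And how small can the degree be under the synchronous schedule? In the asynchronous argument, all the growth takes place before most vertices have updated once, so the levels stay close to their initial distribution. Under the synchronous schedule every vertex updates on every day, and the constants in Lemma \ref{lem:fresh} deteriorate rapidly with $t$.

\appendix
\section{Some Preliminary Results in Probability}\label{app}

\begin{lemma}[Freedman's inequality; see \cite{vdG}]\label{lem:freed}
Let $M$ be a compensated jump martingale with $M_0=0$, jumps at most $b$ in absolute value, and predictable quadratic variation at most $v$. Then for $y>0$,
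\[
\P\Big(\sup_t|M_t|\ge y\Big)\le2\exp\Big(-\frac{y^2}{2v+2by}\Big).
\]
\end{lemma}

In particular, consider a counting process with continuous compensator. By stopping, the probability that the count is at most $y$ while the compensator is at least $2y$ is at most $2e^{-y/6}$. If the compensator is always at most $y$, then the count exceeds $2y$ with probability at most $2e^{-y/4}$.

\begin{lemma}[See \cite{Pit}]\label{lem:llt}
Let $Z$ be an integer plus a sum of independent Bernoulli variables, with mean $\mu$ and variance $s^2>0$. Let $\phi$ be the standard normal density. Then, for an absolute constant $C$,
\[
\sup_{k\in\mathbb Z}\Big|\P(Z=k)-\frac1s\phi\Big(\frac{k-\mu}s\Big)\Big|\le\frac C{s^2}.
\]
Consequently $\P(Z=k)=O(1/s)$ and $|\P(Z=k+1)-\P(Z=k)|=O(1/s^2)$.
\end{lemma}

\begin{lemma}[See \cite{Pit}]\label{lem:hyp}
Choose $a$ objects uniformly from $r\ge2$ objects, of which $b$ are marked. The number of marked objects chosen is distributed as a sum of independent Bernoulli variables. Its variance is
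\[
\frac{a(r-a)\,b(r-b)}{r^2(r-1)}\le\frac a4 .
\]
\end{lemma}

\begin{lemma}\label{lem:skellam}
Let $p$ be the law of the difference of two independent Poisson variables whose means add up to $a>0$. Then
\[
\max_kp(k)\le Ca^{-1/2},\qquad\sum_k\big(p(k+1)-p(k)\big)^2\le Ca^{-3/2}.
\]
\end{lemma}
\begin{proof}
For $|\xi|\le\pi$ we have $|\hat p(\xi)|=e^{-a(1-\cos\xi)}\le e^{-2a\xi^2/\pi^2}$. The first bound follows by Fourier inversion. The second follows from Parseval's identity and $|1-e^{i\xi}|\le|\xi|$.
\end{proof}

\end{document}
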